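\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\cP}{\mathcal{P}}

\title{Every rational between $1$ and $3/2$ is the saturation exponent of a three-dimensional 0-1 matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $d$-dimensional 0-1 matrix $P$, let $\sat(n,P,d)$ be the least number of ones in a maximal $P$-avoiding 0-1 matrix with all $d$ sides of length $n$. Fulek and Keszegh showed that this function is bounded or linear when $d=2$. Geneson and Tsai showed that in every dimension the related semisaturation function is $\Theta(n^r)$ for an integer $r$, and it has been an open problem whether the saturation function also has this form.

We show that it need not, in any dimension $d\ge 3$. For every rational $\alpha\in[1,3/2]$ we construct a single three-dimensional 0-1 matrix $P$ with $\sat(n,P,3)=\Theta(n^\alpha)$. We also determine which exponents in $[1,d-1]$ are attained by finite families of $d$-dimensional 0-1 matrices: they are exactly the limit computable ones.
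\end{abstract}

\noindent{\bf Keywords} saturation functions, multidimensional 0-1 matrices, pattern avoidance, rational exponents

\noindent{\bf AMS subject classification} 05D99

\section{Introduction}

Let $A$ and $P$ be $d$-dimensional 0-1 matrices. Then $A$ \emph{contains} $P$ if it has a submatrix of the same size as $P$ with a one wherever $P$ has a one, and it \emph{avoids} $P$ otherwise. The matrix $A$ is \emph{saturating} for $P$ if it avoids $P$ and no further one can be added to it without losing this property. We write $\sat(n,P,d)$ for the least number of ones in an $n\times\dots\times n$ matrix that is saturating for $P$. For a family $\cP$, we define $\sat(n,\cP,d)$ in the same way, with every member of $\cP$ to be avoided.

The two-dimensional problem goes back to Brualdi and Cao \cite{bc}. Its basic theorem is the dichotomy of Fulek and Keszegh \cite{fk}: $\sat(n,P,2)$ is always $O(1)$ or $\Theta(n)$. Geneson \cite{g} showed that the bounded case holds for almost all permutation matrices, and Berendsohn \cite{b} showed that a permutation matrix has bounded saturation function exactly when it is indecomposable.

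Geneson \cite{g} also proposed the study of higher dimensions, and found the saturation function of a matrix with only two sides longer than $1$ in terms of the planar one. Tsai \cite{t} proved that $\sat(n,P,d)=O(n^{d-1})$ and determined the function for identity matrices. Geneson and Tsai \cite{gt} proved that no saturation function lies strictly between $O(1)$ and $\Theta(n)$, and that families attain every integer exponent from $0$ to $d-1$. They also considered semisaturation, where each added one must create a new copy of $P$ but $A$ need not avoid $P$. They showed that the semisaturation function is always $\Theta(n^r)$ for an integer $r$. Whether the same holds for $\sat(n,P,d)$ is the natural extension of the Fulek--Keszegh dichotomy. It is recorded as an open problem by Brahms, Duan, Geneson and Greene \cite{bdgg}.

We answer this question in the negative for every $d\ge3$. In three dimensions, every rational number in $[1,3/2]$ is the exponent of the saturation function of a single matrix. This can be compared with the rational exponents problem for Tur\'an numbers of graphs, solved for finite families by Bukh and Conlon \cite{bk} and for single graphs by Conlon et al.\ \cite{cj}. For finite families of matrices, we find all the exponents in $[1,d-1]$. Call a real number \emph{limit computable} if it is the limit of a computable sequence of rationals. We show that the exponents are exactly the limit computable numbers in this interval.

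The difficulty with a single matrix $P$ is to stop a saturating matrix from repeating one cheap configuration in all of its layers. Our $P$ contains a small matrix $K$, and a larger matrix $\Lambda$ made of defective copies of $K$. In a sparse saturating matrix, at least half of the layers in one direction must each have their own copy of $\Lambda$, and all these copies lie near one edge. Two copies that are placed too similarly repair each other's defects, which produces $K$ and then $P$. The positions of the copies therefore obey a system of constraints, and the best way of packing $n$ positions under these constraints determines the exponent.

Two of the ingredients have precedents. Following an empty line until the entry of $P$ that its cells can play changes is the idea behind the lower bound for decomposable matrices in \cite{fk,t}. Our upper bound, like the witness constructions in \cite{fk,g,b}, assembles nearly complete copies of $P$ and then adds ones greedily.

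Section 2 contains the constructions and proofs. Section 3 describes what remains open.

\section{New results}

Our main result is the following.

\begin{thm}\label{main}
Let $d\ge3$, and let $\alpha$ be a rational number with $d-2\le\alpha\le d-\frac32$. There is a $d$-dimensional 0-1 matrix $P$ with $\sat(n,P,d)=\Theta(n^\alpha)$.
\end{thm}

For finite families, the whole range from $1$ to $d-1$ can be described.

\begin{thm}\label{fam}
Let $d\ge3$ and $1\le\alpha\le d-1$. There is a finite family $\cP$ of $d$-dimensional 0-1 matrices with $\sat(n,\cP,d)=n^{\alpha+o(1)}$ if and only if $\alpha$ is limit computable.
\end{thm}

We first construct the matrix of Theorem \ref{main} for $d=3$ and prove matching lower and upper bounds for it. We then pass to higher dimensions, and finally treat families.

Cells are written $(x,y,z)$. An \emph{$x$-layer} consists of all cells with a given first coordinate, and we identify it with that coordinate. An \emph{$x$-line} consists of all cells with given second and third coordinates. The same terms are used for $y$ and $z$. A \emph{copy} of $B$ in $A$ is given by three increasing maps, one in each direction, from the layers of $B$ to the layers of $A$, which together take ones to ones. Note that empty layers of $B$ force the images of their neighbors apart.

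A cell of $A$ \emph{can play} a one $o$ of $P$ if, once that cell is set to one, some copy of $P$ takes $o$ to it. In a saturating matrix, every zero can play some one of $P$. A zero on an empty line can only play a one that is alone on its line in the same direction.

Fix integers $p\ge q\ge1$ with $p\ge3$. For $j\in[p]$, let $S_j=\{j,j+1,\dots,j+q-1\}\subseteq[p]$, with addition modulo $p$. Put
\[
\ell=2pq+2p+1,\qquad \delta=2\ell+3,\qquad L=4(\ell+2).
\]
In particular $\delta\ge p+7$. We build $P$ in three stages.

\medskip
\noindent\emph{The matrix $K$.} Its layers are listed below in order, where $\circ$ denotes an empty layer and $\circ^\delta$ denotes $\delta$ of them.
\begin{align*}
x:&\quad \kappa,\ \circ,\ c_1,\ c_2,\ c_3,\ c_4\\
y:&\quad \phi,\ u,\ \gamma,\ \circ^\delta,\ v\\
z:&\quad \tau,\ \sigma_1,\ \circ^\delta,\ \sigma_2,\ \omega,\ \sigma_3,\dots,\sigma_p,\ \eta,\ b_1,\ b_2,\ b_3,\ b_4
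\end{align*}
The $y$-layers $u$ and $v$ are identical. Each has ones in the following positions.
\[
\begin{array}{c|ccccc}
x & \kappa & c_1 & c_2 & c_3 & c_4\\ \hline
z & \sigma_1,\dots,\sigma_p\ & \ \sigma_1,\dots,\sigma_p,\eta,b_3\ & \ \eta,b_2,b_4\ & \ \eta,b_1\ & \ \tau
\end{array}
\]
There are three more ones: $(\kappa,\phi,\sigma_1)$, $f=(\kappa,\phi,\omega)$ and $g=(c_4,\gamma,\tau)$.

\medskip
\noindent\emph{The matrix $\Lambda$.} A \emph{mark} is specified by sending each named layer of $K$ to a layer of $\Lambda$. It consists of the images of the ones of $K$, together with an extra one at the image of $(\kappa,u,\omega)$. The ones of $\Lambda$ are those of the following $\ell+2$ marks: a mark $I$, marks $U_{j,i}$ and $D_{j,i}$ for $j\in[p]$ and $i\in S_j$, two \emph{$z$-tests} for each $j\in[p]$, and two \emph{$y$-tests}.

The matrix $\Lambda$ has $L+1$ $x$-layers. The first, called $\xi$, is the image of $\kappa$ in every mark. Each mark has four layers of its own for $c_1,c_2,c_3,c_4$, in this order. Directly after $\xi$ come the four layers of $I$. Then come the layers $c_1$ of all other marks, then the layers $c_2$ of the marks $D_{j,i}$, and then all the remaining layers. Let $\xi^*$ be the last layer $c_2$ of a mark $D_{j,i}$.

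The $y$-layers of $\Lambda$ begin with a separate layer $\phi$ for each mark. These are followed by layers $Y[0],\dots,Y[2\delta]$. The two $y$-tests send $(u,\gamma,v)$ to
\[
(Y[0],Y[1],Y[\delta+1])\quad\text{and}\quad(Y[\delta-1],Y[\delta],Y[2\delta]).
\]
Number the other marks $k=1,\dots,\ell$. The $k$th sends $(u,\gamma,v)$ to $(Y[2k],Y[2k+1],Y[2k+\delta+2])$. All these triples are disjoint.

The $z$-layers of $\Lambda$ form $2p$ consecutive blocks $W_1,\dots,W_p,V_1,\dots,V_p$. Each block has $3\delta+1$ layers, numbered from $0$ to $3\delta$. The marks use them as follows.
\begin{enumerate}
\item Each $y$-test sends all the $z$-layers of $K$ to consecutive layers of $W_1$.
\item The two $z$-tests for $j$ send $(\sigma_1,\sigma_2)$ to $(W_j[1],W_j[\delta+1])$ and to $(W_j[\delta],W_j[2\delta])$, respectively. Each sends $\tau$ to $W_j[0]$, and the $p+4$ layers after $\sigma_2$ to the $p+4$ layers after the image of $\sigma_2$.
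\item $U_{j,i}$ sends the layers from $\tau$ to $b_2$ to $W_j[1],\dots,W_j[p+\delta+5]$. It sends both $b_3$ and $b_4$ to $V_i[0]$.
\item $D_{j,i}$ sends the layers from $\tau$ to $\eta$ to $W_j[1],\dots,W_j[p+\delta+3]$. It sends both $b_1$ and $b_2$ to $V_i[0]$, and it sends $b_3,b_4$ to $V_i[1],V_i[2]$.
\item $I$ sends $\tau$ to $W_p[0]$, each $\sigma_i$ to $V_i[0]$, $\omega$ to $V_2[1]$, and $\eta,b_1,\dots,b_4$ to $V_p[1],\dots,V_p[5]$.
\end{enumerate}

Each mark fails to be a copy of $K$ for exactly one reason. In a $y$-test, $\gamma$ and $v$ are one step too close. In a $z$-test, $\sigma_1$ and $\sigma_2$ are one step too close, and in $I$ so are $\kappa$ and $c_1$. In $U_{j,i}$ the layers $b_3,b_4$ coincide, and in $D_{j,i}$ the layers $b_1,b_2$ coincide.

Every $y$-layer of $\Lambda$, and every $x$-layer other than $\xi$, meets at most one mark. Hence a $z$-line of $\Lambda$ has at most $p+1$ ones, unless it is the line $(c_1,u)$ or $(c_1,v)$ of a mark, in which case it has exactly $p+2$.

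\medskip
\noindent\emph{The matrix $P$.} Let $t-5$ be the number of $y$-layers of $\Lambda$, and let $C_x,C_y,C_z$ be sets of $t$ new layers each. The layers of $P$ are, in order,
\begin{align*}
x:&\quad x_h,\ C_x,\ \text{layers of }\Lambda,\ \text{layers of }K\\
y:&\quad \text{layers of }K,\ \text{layers of }\Lambda,\ C_y,\ y_e\\
z:&\quad \text{layers of }K,\ \text{layers of }\Lambda,\ C_z,\ z_e,\ z_h,
\end{align*}
with one further $y$-layer $y_h$ inserted between the last two layers of $C_y$. The ones of $P$ are:
\begin{itemize}
\item the ones of $K$ and of $\Lambda$;
\item the \emph{core}, consisting of all cells of $C_x\times C_y\times C_z$;
\item two \emph{pins} $(\kappa,y,z)$, where $y$ is one of the first two layers of $C_y$ and $z$ is the first layer of $C_z$;
\item the entry $e=(\xi,y_e,z_e)$;
\item the entry $h=(x_h,y_h,z_h)$, and the two cells of its $y$-line in the last two layers of $C_y$.
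\end{itemize}
The only ones of $P$ that are alone on their $y$-lines are $e$ and $f$. Moreover, $f$ is not alone on its $z$-line.

In the lower bound we use Shearer's product theorem \cite{cgfs}. It says that if every element of $[p]$ lies in at least $q$ of the sets $S_1,\dots,S_p$, then every finite set $R$ of $p$-tuples satisfies $|R|^q\le\prod_j|R_j|$, where $R_j$ is the projection of $R$ to the coordinates in $S_j$.

\begin{lem}\label{lower}
$\sat(n,P,3)=\Omega(n^{1+q/(p+q)})$.
\end{lem}

\begin{proof}
Let $A$ be an $n\times n\times n$ saturating matrix with $m$ ones. Then $m\ge1$. Put $r=\lceil 4m/n\rceil$. We may assume that $r\le n$, since otherwise $m>n^2/4$.

Fix a $z$-layer $z^*\le r$ with at most $m/r\le n/4$ ones. Call $x$ \emph{good} if the $y$-line $(x,\cdot,z^*)$ is empty and the $x$-layer $x$ has fewer than $r$ ones. Each condition fails for at most $n/4$ values of $x$, so at least $n/2$ values are good.

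Let $x$ be good. Each cell $(x,y,z^*)$ can play $e$ or $f$. For some $y\le r$ the $z$-line $(x,y,\cdot)$ is empty, and then the cell must play $e$. Let $y_x\le r$ be the least $y$ for which $(x,y,z^*)$ can play $e$. The corresponding copy of $P$ includes a copy $\lambda_x$ of $\Lambda$ in $A$. It takes $\xi$ to $x$, its $y$-layers precede $y_x$, and its $z$-layers precede $z^*$. We claim the following.
\begin{quote}
$(*)$ No copy of $K$ in $A$ takes $\kappa$ to $x$, has all its $y$-layers before $y_x$, and has all its $z$-layers before $z^*$.
\end{quote}
Indeed, $y_x\ge2$ because $e$ is not in the first $y$-layer of $P$. By minimality, $(x,y_x-1,z^*)$ can play $f$. In the resulting copy of $P$, the layers that do not belong to $K$ are sent to $x$-layers before $x$, to $y$-layers at or after $y_x$, and to $z$-layers after $z^*$. The only layer of $K$ that meets a one of $P$ outside $K$ is $\kappa$, which is sent to $x$. So a copy of $K$ as in $(*)$ could be substituted for the incomplete one, and $A$ would contain $P$.

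By $(*)$, $\lambda_x$ cannot increase the distance between $\gamma$ and $v$ in a $y$-test, or between $\sigma_1$ and $\sigma_2$ in a $z$-test, since this would remove the only defect of that mark. Therefore $\lambda_x$ sends $Y[1],\dots,Y[2\delta]$ to consecutive layers. It does the same to $W_j[1],\dots,W_j[2\delta]$ for each $j$. Define
\[
w_0(x)=\lambda_x(Y[1]),\qquad w_j(x)=\lambda_x(W_j[1]),\qquad s_i(x)=\lambda_x(V_i[0]).
\]
All these numbers lie in $[r]$. Let $x,x'$ be good with $w_0(x)=w_0(x')$. Then $\lambda_x$ and $\lambda_{x'}$ agree on the layers $u,\gamma,v$ of $I$, $U_{j,i}$ and $D_{j,i}$.

\emph{If $w_j(x)=w_j(x')$ and $i\in S_j$, then $s_i(x)=s_i(x')$.} The two copies agree on all layers of $W_j$ that $U_{j,i}$ and $D_{j,i}$ use. By symmetry, assume $\lambda_x(\xi^*)\le\lambda_{x'}(\xi^*)$. Suppose that $s_i(x)<s_i(x')$. Take the ones of $U_{j,i}$ in $\kappa,c_1$ from $\lambda_x$, and those in $c_2,c_3,c_4$ from $\lambda_{x'}$. The choice of $\xi^*$ puts these $x$-layers in the correct order. Now $b_3$ goes to $s_i(x)$ and $b_4$ goes to $s_i(x')$, so we have a copy of $K$. Suppose instead that $s_i(x)>s_i(x')$. Take the ones of $D_{j,i}$ in $\kappa,c_1,c_2$ from $\lambda_x$, and those in $c_3,c_4$ from $\lambda_{x'}$. Now $b_1$ goes to $s_i(x')$, which is after the image of $\eta$, and $b_2$ goes to $s_i(x)$. Again we have a copy of $K$. In both cases all its $y$-layers are layers of $\lambda_x$ and all its $z$-layers precede $z^*$, contradicting $(*)$.

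\emph{If $s_i(x)=s_i(x')$ for all $i\in[p]$, then $x=x'$.} Suppose that $x<x'$. Take the ones of $I$ in $\kappa$ from $\lambda_x$, and the other ones of $I$ from $\lambda_{x'}$. The two parts agree on $\sigma_1,\dots,\sigma_p$, and $c_1$ goes to a layer at or after $x'+1\ge x+2$. This gives a copy of $K$ that contradicts $(*)$.

Now fix a value of $w_0$, and let $R$ be the set of tuples $(s_1(x),\dots,s_p(x))$ over the good $x$ with this value. By the second claim, there are exactly $|R|$ such $x$. By the first, the projection of $R$ to $S_j$ has at most $r$ elements. Shearer's theorem gives $|R|\le r^{p/q}$. Summing over the values of $w_0$ gives $n/2\le r^{1+p/q}$. Since $m>(r-1)n/4$, the lemma follows.
\end{proof}

\begin{lem}\label{upper}
$\sat(n,P,3)=O(n^{1+q/(p+q)})$.
\end{lem}

\begin{proof}
Let $n$ be large, and put $a=\lceil n^{1/(p+q)}\rceil$. We construct an $n\times n\times n$ matrix $T$ that avoids $P$ and in which all but $O(na^q)$ cells can play a one of $P$. This suffices. We may add ones to $T$ until it is saturating, and the cells that can play a one of $P$ remain zero throughout.

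\medskip
\noindent\emph{The layers of $T$.} We use five \emph{frames}: $E$ for the entry $e$, $F$ for $f$, both $G$ and $G'$ for $g$, and $H$ for $h$. For each frame $X$ and each direction, we reserve a block $X^-$ of consecutive layers of $T$ corresponding to the layers of $P$ before the entry of $X$. We also reserve a block $X^+$ corresponding to the layers after it. A superscript $X$ denotes the layer reserved by $X$, as in $\sigma_1^F$.

There are two adjustments. First, $E$ reserves nothing for the layers of $\Lambda$. In the $y$ and $z$ directions this splits $E^-$ into $E_1^-$, for the layers of $K$, and $E_2^-$, for the rest. Second, in the $z$ direction we split $F^-$ into $F_1^-$, for $\tau$ and $\sigma_1$, and $F_2^-$, for the rest. Omitting empty blocks, the layers of $T$ are arranged as follows.
\begin{align*}
x:&\quad G^-,\ G'^-,\ F^-,\ E^-,\ M_x,\ N,\ E^+,\ F^+,\ H^+\\
y:&\quad G'^-,\ E_1^-,\ Z_y,\ E_2^-,\ F^+,\ G'^+,\ G^-,\ H^-,\ M_y,\ G^+,\ H^+\\
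z:&\quad F_1^-,\ E_1^-,\ Z_z,\ F_2^-,\ H^-,\ E_2^-,\ M_z,\ E^+,\ F^+,\ G^+,\ G'^+
\end{align*}
The block $N$ has $L$ layers. The blocks $Z_y$ and $Z_z$, described next, have $O(a^q)$ layers. The blocks $M_x,M_y,M_z$ take up all remaining layers.

The \emph{class} of $x\in M_x$ is its residue modulo $L+1$. Since $a^{p+q}\ge n$, we can give the elements of $M_x$ distinct \emph{codes} $(w,s)\in[a^q]\times[a]^p$. Divide $Z_y$ and $Z_z$ into disjoint intervals called \emph{slots}, as follows. For each class, $Z_y$ has one slot for each $w\in[a^q]$, with as many layers as $\Lambda$ has $y$-layers. For each class, $Z_z$ has a $W_j$-slot for each $j\in[p]$ and each element of $[a]^{S_j}$, and a $V_i$-slot for each $i\in[p]$ and each element of $[a]$. These slots have $3\delta+1$ layers each. Within a class they appear in the order $W_1,\dots,W_p,V_1,\dots,V_p$.

\medskip
\noindent\emph{The ones of $T$.} There are four kinds.
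\begin{enumerate}
\item For each frame, we copy every one of $P$ for whose three layers the frame has reserved layers. All these ones have $x\notin M_x$ and $z\notin M_z$.

\item Each $x\in M_x$, with code $(w,s)$, receives a \emph{label}. This is a copy of $\Lambda$ on the $x$-layers $x,\dots,x+L$ that uses slots of the class of $x$. Its $y$-layers fill the slot of $w$, its block $W_j$ fills the $W_j$-slot of $s|_{S_j}$, and its block $V_i$ fills the $V_i$-slot of $s_i$.

\item For each $x\in M_x$, we copy into the layer $x$ the ones of $P$ that are in $\kappa$ but not in $\phi$, using the $y$-layers and $z$-layers of $F$. We also put a one at $(x,y,\sigma_1^F)$ for every $y$ before $F^+$. These last ones form the \emph{curtain}.

\item We distinguish three types of $y$-lines $(x,\cdot,z)$. A \emph{$G$-line} has $x\in M_x$ and $z$ before $M_z$, or has $x$ after $M_x$ and $z\in M_z$. An \emph{$H$-line} has $x\in M_x$ and $z$ after $M_z$, or has $x$ before $M_x$ and $z\in M_z$. A \emph{$G'$-line} has $x\in M_x$ and $z\in Z_z$, and contains no one of a label.

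For $X\in\{G,G'\}$, each $X$-line receives ones in the layers $u^X$ and $v^X$. Each $H$-line receives ones in the last two core $y$-layers of $H$. We call all these ones \emph{posts}.
\end{enumerate}
Labels of the same class use disjoint $x$-layers, and labels of different classes use different slots. So every $y$-line and every $z$-line meets at most one label. Also, no $G$-line is an $H$-line, and no one of $T$ has both $x\in M_x$ and $z\in M_z$.

\medskip
\noindent\emph{Most cells can play a one of $P$.} Let $x\in M_x$ and $z\in M_z$. If $y$ is before $F^+$, then $(x,y,z)$ can play $f$, using the frame $F$ and the ones of the third kind. Otherwise it can play $e$, using the frame $E$ and the label of $x$.

Using the posts and the corresponding frame, a cell with $y\in M_y$ can play $g$ if it is on a $G$-line, and can play $h$ if it is on an $H$-line. A cell on a $G'$-line can also play $g$ if $y\in Z_y$.

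We count the remaining cells. There are $O(a^q)$ $y$-lines with $x\notin M_x$ and $z\notin M_z$, and each has $n$ cells. There are $O(na^q)$ $G'$-lines. Each is also a $G$-line, so only $O(1)$ of its cells remain. The other $G$-lines and the $H$-lines number $O(n)$, because the labels have $O(n)$ ones in all, and $O(a^q)$ cells remain on each. The total is $O(na^q)$.

\medskip
\noindent\emph{$T$ avoids $P$.} Suppose that $T$ contains a copy of $P$. We first locate its core. The $y$-lines through the cores of the five frames have exactly $t$ ones. Every other $y$-line that misses the curtain has at most $t-3$ ones. Some core $z$-layer of $P$ is sent to a layer other than $\sigma_1^F$. Its $t$ core lines must go to core lines of a single frame $X$. Thus $C_x$ goes to the core $x$-layers of $X$. These miss the curtain, so the whole core of $P$ goes to the core of $X$.

If $X\ne H$, consider the $x$-line through the first core $y$-layer and the first core $z$-layer of $X$. Its only ones belong to the core and the pins of $X$. So $\kappa$ goes to $\kappa^X$ if $X\in\{E,G,G'\}$, and $\kappa$ goes into $M_x$ if $X=F$. We now rule out each frame in turn.

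\emph{Case 1: $X=H$.} The $y$-line of $h$ goes to a line outside the core of $H$ that has ones in the last two core $y$-layers of $H$, and a one between them. It must be an $H$-line. But the layers between these two are those of $M_y$ and $G^+$, and no $H$-line has a one there.

\emph{Case 2: $X=G$ or $X=G'$.} The only $y$-line with at least three ones in the layer $\kappa^X$ is $(\kappa^X,\cdot,\sigma_1^X)$, and it has exactly three. So $u,v,\sigma_1$ go to $u^X,v^X,\sigma_1^X$. The $y$-line of $g$ therefore goes to a line with $z<\sigma_1^X$ that has a one in $v^X$, and this must be an $X$-line. The image of $g$ lies on it between $u^X$ and $v^X$. For $X=G$, the only ones between these layers belong to the frame $H$ or are posts of $H$, and none is on a $G$-line. For $X=G'$, the only other ones on a $G'$-line are posts of $G$, which come after $v^{G'}$. In both cases $g$ has no image.

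\emph{Case 3: $X=E$.} In $P$, the layer $\xi$ comes after the core, and $L$ layers lie between $\xi$ and $\kappa$. Hence $\xi$ goes into $M_x$. The last core $y$-layer of $E$ has just one one whose $x$-layer precedes the core of $E$, and it lies in $z_h^E$. So $z_h$ goes to $z_h^E$, the first layer after $M_z$. Then $z_e$ goes into $M_z$. But no one of $T$ has $x\in M_x$ and $z\in M_z$, so $e$ has no image.

\emph{Case 4: $X=F$.} The layer $\kappa$ goes to some $x\in M_x$, and $u,v$ go to layers before the core of $F$. At least one of the $p$ lines $(\kappa,\cdot,\sigma_i)$ goes to a $y$-line that misses the curtain. Before the core of $F$, such a line contains only ones of a label, or only ones in $u^F$ and $v^F$, or at most a single post of $G'$. Therefore either $(u,v)$ goes to $(u^F,v^F)$, or both $u$ and $v$ go into $Z_y$.

Suppose that $(u,v)$ goes to $(u^F,v^F)$. The only $z$-line of $u^F$ with at least $p+2$ ones is the one in $c_1^F$, and it has exactly $p+2$. So $\sigma_2,\sigma_3$ go to $\sigma_2^F,\sigma_3^F$. The image of $f$ then lies in the layer $x$, before $u^F$, and between $\sigma_2^F$ and $\sigma_3^F$. The only ones of the layer $x$ between $\sigma_2^F$ and $\sigma_3^F$ are posts of $G$ and $H$. These come after $u^F$, a contradiction.

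So $u$ and $v$ go into $Z_y$. The ones in $Z_y$ belong to labels or to the curtain, and the curtain precedes all labels in the $z$ direction. The first $z$-layer $\tau$ of $K$ has a one in $u$, so every later $z$-layer goes to a layer after the curtain. Thus the ones of $\kappa,c_1,c_2,c_3$ in the layers $u$ and $v$ all go to ones of labels.

The $z$-lines $(c_1,u)$ and $(c_1,v)$ have $p+2$ ones each, on common $y$-lines. By the description of the $z$-lines of $\Lambda$, there are a label $\lambda$ and a mark $\mu$ such that the layers
\[
c_1,\quad u,\ v,\quad \sigma_1,\dots,\sigma_p,\ \eta,\ b_3
\]
go exactly where the mark $\mu$ of $\lambda$ puts them. Furthermore, each of the $z$-lines $(\kappa,u)$, $(c_2,u)$, $(c_3,u)$ has its ones sent into the mark $\mu$ of a single label, and that label has the same class and the same $w$ as $\lambda$. Let $(w,s)$ be the code of $\lambda$. There are four possibilities for $\mu$.

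If $\mu$ is a $y$-test or a $z$-test, then the images of $u,v$ or of $\sigma_1,\sigma_2$ are closer together than they are in $K$. This is impossible.

If $\mu=U_{j,i}$, then the label receiving $(c_2,u)$ has a one in the image of $\eta$. So it uses the same $W_j$-slot as $\lambda$. Since $i\in S_j$, it also uses the same $V_i$-slot. Its mark $\mu$ has no one after the layer $V_i[0]$ of that slot, which is the image of $b_3$. So $b_4$ has no image.

If $\mu=D_{j,i}$, then in the same way the labels receiving $(c_2,u)$ and $(c_3,u)$ use the same $W_j$-slot and $V_i$-slot as $\lambda$. Between the images of $\eta$ and $b_3$, their marks $\mu$ have ones only in the layer $V_i[0]$. So $b_1$ and $b_2$ cannot have distinct images.

If $\mu=I$, then the label receiving $(\kappa,u)$ has a one in each of the $V_i$-slots of $\lambda$. Its code is therefore $(w,s)$, so it is $\lambda$ itself. In the mark $I$, only the $x$-layers $\xi$ and $c_1$ have ones in $V_1[0]$. Hence $\kappa$ and $c_1$ go to adjacent layers, although $K$ has an empty layer between them.

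Every case is impossible, so $T$ avoids $P$.
\end{proof}

The first part of the next lemma is the observation of Geneson \cite[Lemma 3.1]{g}, stated for families in any dimension.

\begin{lem}\label{lift}
Let $\cP$ be a family of $d$-dimensional 0-1 matrices. Let $\cP'$ consist of the same matrices, regarded as $(d+1)$-dimensional with last side $1$. Let $J$ be the $(d+1)$-dimensional $1\times\dots\times1\times2$ matrix with entries $0,1$. Then
\[
\sat(n,\cP',d+1)=n\sat(n,\cP,d),\qquad \sat(n,\cP'\cup\{J\},d+1)=\sat(n,\cP,d).
\]
\end{lem}

\begin{proof}
A matrix is saturating for $\cP'$ exactly when each of its $n$ layers in the last direction is saturating for $\cP$. It is saturating for $\cP'\cup\{J\}$ exactly when the first of these layers is saturating for $\cP$ and the others are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every rational in $(0,1/2]$ can be written as $q/(p+q)$ with $p\ge q\ge1$ and $p\ge3$. For $\alpha>d-2$, the theorem follows from Lemmas \ref{lower} and \ref{upper} and $d-3$ applications of the first identity in Lemma \ref{lift}. For $\alpha=d-2$, apply that identity $d-2$ times to the $5\times5$ matrix of \cite{fk}, whose saturation function is $\Theta(1)$.
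\end{proof}

We turn to families. A \emph{counter machine} has finitely many states, including a start state, and finitely many nonnegative integer counters, which start at zero. In each step it reads its state and which counters are zero. Based on this, it changes each counter by at most one and moves to a new state. Our machines never halt, and some of their states are designated \emph{output states}.

\begin{lem}\label{machine}
Given a counter machine, let $\nu(n)$ be the number of times among $0,\dots,n-1$ at which it is in an output state. There is a finite family $\cP$ of three-dimensional 0-1 matrices with $\sat(n,\cP,3)=\Theta(n(1+\nu(n)))$.
\end{lem}

\begin{proof}
Add a counter, the \emph{clock}, that increases in every step. Choose $k$ so that the first $k-1$ $z$-layers can be assigned as follows: one to each counter, one to each state, and three more called \emph{zero}, \emph{previous} and \emph{output}. The counter layers, zero and previous are the \emph{registers}. A one at $(x,y,z)$ gives the $x$-layer $x$ the value $y$ in $z$ if $z$ is a register, and gives it the state $z$ if $z$ is a state.

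Call $x$ \emph{complete} if it has a state and a value in every register. A complete $x$ is \emph{initial} if it has the start state and its counter values all equal its zero value. For complete $x$ and $x'$, call $x$ a \emph{predecessor} of $x'$ if two conditions hold. First, the clock value of $x$ equals the previous value of $x'$. Second, the state of $x'$ and the signs of the changes in the counter values are those that the machine prescribes for $x$, where a counter of $x$ is read as zero when its value equals the zero value of $x$. If several values or states are present, these definitions refer to some choice of them. Consider the following configurations.
\begin{enumerate}
\item[(a)] Three ones in the $z$-layer $k$, or two different zero values anywhere, or two $x$-layers with the same clock value.
\item[(b)] An $x$-layer with two ones in the same register, or with two ones in state layers.
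\item[(c)] Layers $x,x'$ such that the clock value of $x$ equals the previous value of $x'$, and their values in some counter differ by at least $2$.
\item[(d)] A one with $z>k$ in an $x$-layer that is initial or has a predecessor.
\item[(e)] A one in the output layer, in an $x$-layer with a state that is not an output state.
\end{enumerate}
Each configuration involves boundedly many ones. Their $x$ and $y$ coordinates are constrained only by equalities, order relations, and distances of at least $2$. So each is described by finitely many matrices with $k$ $z$-layers, or $k+1$ in case (d).

Let $\cP$ consist of the finitely many matrices that describe one of the configurations together with two ones on an $x$-line of the $z$-layer $k$, in any relative position. Also include the $2\times1\times(k+1)$ matrix whose ones are the two cells of its last $z$-layer. A matrix with $n>k$ avoids $\cP$ if and only if
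\begin{enumerate}
\item[(i)] no $x$-line with $z>k$ has two ones, and
\item[(ii)] if an $x$-line with $z=k$ has two ones, then none of (a)--(e) occurs.
\end{enumerate}
Indeed, (i) is equivalent to avoiding the last matrix. Given (i), a copy of any other member must fix the $z$-layer $k$, and so must fix all of the first $k$ $z$-layers.

For the upper bound, record the configuration of the machine at time $x-1$ in the layer $x$, with $1$ added to every counter. Give $x$ the zero value $1$ and the previous value $\max(x-1,1)$. Fill its $y$-line in the output layer if its state is an output state. Finally, put ones at $(1,1,k)$ and $(2,1,k)$. This matrix satisfies (i) and (ii), and adding any one creates (a), (b), (d) or (e). It has $n\nu(n)+O(n)$ ones.

For the lower bound, let $A$ be saturating. Since $\nu(n)\le n$, we may assume that $A$ has fewer than $n(n-k)$ ones. Then some $x$-line with $z>k$ is empty. Adding a one anywhere on it preserves (i), so it must create (d). Hence the hypothesis of (ii) holds in $A$, and every $x$-layer is initial or has a predecessor.

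By (a) and (b), all values and states are unique, the zero values all agree, and the clock values are $1,\dots,n$ in some order. A predecessor has a smaller clock value, so the layer with clock value $1$ is initial. By (c) and induction, the layer with clock value $i$ records the configuration at time $i-1$. Thus $\nu(n)$ of the $x$-layers have an output state. Adding a one to the output layer in such an $x$-layer violates neither (i) nor (ii), so all these $n\nu(n)$ cells are already ones. Each $x$-layer also has a one in the clock layer, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fam}]
For a finite family, $\sat(n,\cP,d)$ is computable by exhaustive search. So the limit of $\log\sat(n,\cP,d)/\log n$ is limit computable when it exists.

Conversely, let $\alpha$ be limit computable. Write $\alpha=1+\theta+i$, where $\theta\in[0,1]$ and $i\in\{0,\dots,d-3\}$. Fix a Turing machine that prints a sequence of rationals in $[0,1]$ converging to $\theta$. A counter machine can simulate $s$ steps of a Turing machine in $2^{O(s)}$ steps, by storing the two halves of the tape as integers \cite{m}.

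Consider a counter machine that works in phases $j=1,2,\dots$. In phase $j$ it simulates the first $\lfloor\sqrt j\rfloor$ steps of the Turing machine. It then computes $a_j=\lfloor j\theta_j\rfloor$, where $\theta_j$ is the last number printed, or $0$ if there is none. This takes $2^{O(\sqrt j)}$ steps. Finally it computes $2^j$ and $2^{a_j}$ by doubling and counts each down to zero, entering an output state exactly $2^{a_j}$ times.

Phase $j$ lasts $\Theta(2^j)$ steps, and $a_j/j\to\theta$. Hence $\nu(n)=n^{\theta+o(1)}$. Lemma \ref{machine} gives a three-dimensional family with exponent $1+\theta$. Now apply the first identity of Lemma \ref{lift} $i$ times, and the second $d-3-i$ times.
\end{proof}

\section{Discussion}

We showed that the Fulek--Keszegh dichotomy has no analogue with integer exponents in three or more dimensions, even for a single forbidden matrix. For finite families, Theorem \ref{fam} and the gap theorem of Geneson and Tsai \cite{gt} determine all saturation exponents in $[0,d-1]$. Lemma \ref{machine} gives finer growth rates as well. Taking $a_j=0$ in the last proof yields a family with saturation function $\Theta(n\log n)$, and taking $a_j=\lfloor(\sqrt2-1)j\rfloor$ yields $\Theta(n^{\sqrt2})$.

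For single matrices, we have not determined the full set of exponents. Our method stops at $3/2$, because two labels constrain each other only when they share both $y$-layers and $z$-layers. With $r$ layers available in each of these directions, there is always room for $\Omega(r^2)$ labels. Is there a three-dimensional matrix whose exponent lies strictly between $3/2$ and $2$? A negative answer would give a gap theorem that holds for single matrices and fails for families. We also do not know whether a single matrix can have an irrational exponent, or saturation function $\Theta(n\log n)$. For $d\ge4$, it remains to decide which non-integer exponents below $d-2$ are attained by single matrices.

Finally, the matrices that we constructed are large, and they have empty interior layers, which we used to control distances. It would be interesting to find a small matrix with saturation function $\Theta(n^{3/2})$, and to know which exponents occur for matrices without empty layers.

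\end{document}
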